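\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]

\numberwithin{equation}{section}

\begin{document}
\title[Closed Membranes without Singularities]
{Closed Relativistic Membranes without Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An eternal $p$-brane is a closed $p$-manifold which moves in $\mathbb R^n$ for all time and sweeps out a smooth timelike minimal submanifold of Minkowski space. We show that embedded eternal membranes ($p=2$) exist in every codimension $\geq2$, and that embedded eternal $p$-branes exist in codimension $\sqrt{2p}+O(p^{1/4})$. In codimension one, which remains open, embedded examples with a mirror symmetry are ruled out.\\

\noindent{\it Keywords}: timelike minimal submanifold, relativistic membrane, global solution\\
{\it MSC}: 53C42, 53C50, 35L72
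\end{abstract}

\maketitle

\section{Introduction}
Relativistic branes are moving submanifolds whose world volume in Minkowski space has zero mean curvature. They are called strings in dimension one and membranes in dimension two. A closed brane is pulled together by its own tension and tends to form singularities, see e.g.~\cite{H95}, \cite{EHHS}. It is a basic question in which dimensions this can be avoided.

To be precise, let $\mathbb R^{1,n}=\mathbb R\times\mathbb R^n$ carry the metric $-dt^2+|dx|^2$ and let $\Sigma$ be a closed connected $p$-manifold. We call a smooth immersion
\[
X:\mathbb R\times\Sigma\to\mathbb R^{1,n},\qquad X(t,\sigma)=(t,x(t,\sigma)),
\]
an {\it eternal $p$-brane} if its induced metric is Lorentzian everywhere and its mean curvature vector vanishes. Its codimension is $n-p$. It is {\it embedded} if every $x(t,\cdot)$ is an embedding, and {\it rigidly rotating} if the slices $\Sigma_t=x(t,\Sigma)$ are the images of $\Sigma_0$ under a one-parameter group of rotations.

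For strings the answer is known: eternal ones do not exist in codimension one (\cite{H95}, \cite{NT}) and do exist in every higher codimension (see \cite{JNO}). For $p\geq2$ the question has been open in low codimension. Wong \cite{W} excluded axially symmetric examples, whatever the codimension. Examples are obtained by rotating minimal submanifolds of spheres (cp.~\cite{HN}, \cite{AHT}, and \cite{W} for products of strings), but these need codimension at least $p+2$, and we know of no earlier smooth example below this bound. Rotating membranes in $\mathbb R^{1,4}$, and membranes with a circle symmetry, are studied in \cite{KY}, \cite{H08}, \cite{TZ}, \cite{KKI}; as far as we know, the closed solutions in $\mathbb R^{1,4}$ found there collapse or have folds or cusps. We prove the following, part (a) by a parametric and part (b) by a geometric argument.

\begin{theorem}\label{main}
Let $p\geq2$. There is an embedded, real analytic, rigidly rotating eternal $p$-brane in $\mathbb R^{1,n}$ in each of the following cases:
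\begin{itemize}
\item[(a)] $n\geq2p$, with $\Sigma$ a torus;
\item[(b)] $n\geq p+\sqrt{2p}+2(8p)^{1/4}+2$, with $\Sigma$ a product of unitary groups.
\end{itemize}
In particular, eternal membranes exist in $\mathbb R^{1,n}$ for every $n\geq4$.
\end{theorem}

For membranes this leaves only $n=3$. We do not settle that case; a partial result is given in Section 4.

\section{Parametric Proof: Tori}
\noindent All our solutions are $2\pi$-periodic in $t$, so we work in the flat spacetime $\mathcal M=(\mathbb R/2\pi\mathbb Z)\times\mathbb R^n$ and lift to $\mathbb R^{1,n}$ at the end. Both parts of Theorem \ref{main} use a timelike form of the symmetry principle of \cite{HL}. As in \cite[Theorem 3.1]{BCH}, the point is that a symmetry of a submanifold preserves its mean curvature vector.

\begin{theorem}\label{sym}
Let $M\subset\mathcal M$ be a closed embedded timelike submanifold, invariant under a group of isometries. If its volume is stationary under all equivariant variations, then $M$ is minimal.
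\end{theorem}

\begin{proof}
The mean curvature vector $\vec H$ is equivariant, hence so is the variation $y\mapsto y+s\vec H(y)$. Its first variation is $-\int_M\langle\vec H,\vec H\rangle$. The normal bundle of a timelike submanifold is positive definite, so $\vec H=0$.
\end{proof}

\noindent{\bf The ansatz.} Let $n=2p$ and write $z_j=r_je^{i\theta_j}$ on $\mathbb C^p=\mathbb R^n$. The torus $T^p$ acts isometrically on $\mathcal M$ by $\theta_j\mapsto\theta_j+\alpha_j$, $t\mapsto t+\sum\alpha_j$. Where all $r_j>0$, its orbits are labelled by $r=(r_1,\ldots,r_p)$ and
\[
\varphi=\theta_1+\cdots+\theta_p-t\in\mathbb R/2\pi\mathbb Z .
\]
A $2\pi$-periodic curve $r(\varphi)$ in $(0,\infty)^p$ defines the invariant submanifold $M_r$ parametrized by
\begin{equation}\label{ansatz}
(t,\theta)\mapsto\big(t,\;r_1(\varphi)e^{i\theta_1},\ldots,r_p(\varphi)e^{i\theta_p}\big).
\end{equation}
Its slices are embedded tori, and $\Sigma_t=e^{it/p}\Sigma_0$. With $r'=dr/d\varphi$ the induced metric is $-dt^2+\sum r_j^2d\theta_j^2+|r'|^2d\varphi^2$. By the formula
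\begin{equation}\label{rankone}
\det(g+c\,\ell\otimes\ell)=\det g\cdot\big(1+c\,g^{-1}(\ell,\ell)\big)
\end{equation}
its determinant is $-Q(1+W|r'|^2)$, where
\[
Q=\prod_j r_j^2,\qquad W=\sum_j r_j^{-2}-1 .
\]
So $M_r$ is timelike if $1+W|r'|^2>0$, and its volume is then $(2\pi)^p\int_0^{2\pi}\mathcal L\,d\varphi$ with
\begin{equation}\label{lag}
\mathcal L(r,r')=\sqrt{Q\,(1+W|r'|^2)} .
\end{equation}
An invariant submanifold which is $C^1$-close to $M_r$ is again of the form (\ref{ansatz}). By Theorem \ref{sym} it is therefore enough to find an analytic $2\pi$-periodic solution of the Euler--Lagrange equations of (\ref{lag}) with $1+W|r'|^2>0$.\\

\noindent{\bf A mechanical system.} For $\varepsilon>0$ put
\[
q=\frac1p\Big(\frac{Q}{p^p}-1\Big),\qquad A=W+q,\qquad B=W-q,
\]
\[
a=\varepsilon^2-A,\qquad b=\varepsilon^2+B,\qquad\kappa=\sqrt{\frac{p}{1+p\varepsilon^2}},
\]
and consider curves $r(s)$ with
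\begin{equation}\label{newton}
\ddot r=\tfrac12\nabla(a^2-b^2)=-a\nabla A-b\nabla B,\qquad|\dot r|^2=a^2-b^2 .
\end{equation}
The second equation is preserved by the first.

Suppose that $b<a$ along a solution. Since $a-b=-2W$, we can then introduce a new parameter by
\begin{equation}\label{dphi}
d\varphi=\kappa^{-1}(a-b)\,ds=-2\kappa^{-1}W\,ds .
\end{equation}
With $L^2=p^p(1+p\varepsilon^2)$ and $U=\kappa^2(q-\varepsilon^2)=Q/L^2-1$ one has $a^2-b^2=4WU/\kappa^2$, so (\ref{newton}) becomes
\begin{equation}\label{reparam}
(Wr')'=\tfrac12\big(\nabla U+|r'|^2\nabla W\big),\qquad W|r'|^2=U .
\end{equation}
Hence $1+W|r'|^2=Q/L^2>0$ and $\mathcal L=Q/L$ along the curve, which gives
\[
\frac{\partial\mathcal L}{\partial r'}=L\,Wr',\qquad
\frac{\partial\mathcal L}{\partial r}=\frac L2\big(\nabla U+|r'|^2\nabla W\big).
\]
Thus (\ref{reparam}) implies the Euler--Lagrange equations. Solutions of (\ref{newton}) are analytic, so part (a) of Theorem \ref{main} is a consequence of

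\begin{theorem}\label{periodic}
Let $p\geq2$. For every sufficiently large integer $N$ there are $\varepsilon>0$ and a periodic solution of {\rm(\ref{newton})} along which $b<a$ and over one period of which $\varphi$ increases by $2\pi/N$.
\end{theorem}

\begin{proof}
The solution will swing between two points of rest near $r^0=(\sqrt p,\ldots,\sqrt p)$, slowly in one direction and rapidly in the other.

{\it Step 1: coordinates.} As $A$ and $B$ are symmetric in the $r_j$, their gradients are tangent to the plane $\{r_2=\cdots=r_p\}$ at its points. From now on we work in this Euclidean plane. With $r_j=\sqrt p\,e^{y_j}$,
\[
A=\frac2p\Big(\sum y_j^2+\big(\sum y_j\big)^2\Big)+O(|y|^3),\qquad
B=-\frac4p\sum y_j+O(|y|^2).
\]
So $A$ has a nondegenerate minimum $0$ at $r^0$, while $B(r^0)=0$ and $\omega:=|\nabla B|$ has a positive value $\omega_0$ at $r^0$. Let $V$ be a local first integral of the vector field $\nabla B$, with $V(r^0)=0$ and $\nabla V(r^0)\neq0$. Then $(B,V)$ are orthogonal coordinates near $r^0$, and after multiplying $V$ by a constant
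\begin{equation}\label{taylor}
A=V^2+O\big(|V|^3+|B||V|+B^2\big).
\end{equation}
Put $\lambda=\sqrt2\,|\nabla V(r^0)|$. On the box $R_\varepsilon=\{|V|\leq\varepsilon,\ |B|\leq3\varepsilon^2\}$ we have
\begin{equation}\label{box}
\begin{gathered}
a=\varepsilon^2-V^2+O(\varepsilon^3),\qquad\nabla A=O(\varepsilon),\qquad\omega=\omega_0+O(\varepsilon),\\
\langle\nabla A,\nabla V\rangle=\partial_VA\;|\nabla V|^2=\lambda^2V+O(\varepsilon^2).
\end{gathered}
\end{equation}

{\it Step 2: the limiting oscillator.} For $\frac12\leq\xi<1$ let $u_\xi(\tau)$ solve
\[
u_{\tau\tau}=-(1-u^2)u,\qquad u(0)=\xi,\quad u_\tau(0)=0 .
\]
Then $u_\tau^2=(\xi^2-u^2)(1-\frac12\xi^2-\frac12u^2)\leq1$, and $u_\xi$ oscillates between $\xi$ and $-\xi$. Let $T(\xi)$ be its half period and
\[
J(\xi)=\int_0^{T(\xi)}(1-u_\xi^2)\,d\tau .
\]
Both are continuous in $\xi$. Crossing $[-\frac12,\frac12]$ takes time at least $1$, so $J\geq\frac34$. As $u\equiv1$ is a solution, $T\to\infty$ for $\xi\to1$. Put $c=\omega_0/(\lambda^2\sqrt p)$. We can thus fix an integer $m$ and $\xi_1\in(\frac12,1)$ with
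\begin{equation}\label{choice}
c\,T(\tfrac12)J(\tfrac12)<2\pi^2m<c\,T(\xi_1)J(\xi_1).
\end{equation}
In what follows $\varepsilon$ is small, and all $O$-terms are uniform for $\xi\in[\frac12,\xi_1]$ and for $\tau:=\lambda\varepsilon s$ in $[0,T(\xi)+1]$.

{\it Step 3: the slow motion.} By (\ref{taylor}) and the implicit function theorem, the equations $V=\varepsilon\xi$, $a+b=0$ determine a point with $B=-(2-\xi^2)\varepsilon^2+O(\varepsilon^3)$, depending continuously on $(\varepsilon,\xi)$. Let $r(s)$ be the solution of (\ref{newton}) starting at rest from this point. As long as it stays in $R_\varepsilon$, the second equation in (\ref{newton}) gives
\begin{equation}\label{apriori}
|b|\leq|a|\leq\varepsilon^2+O(\varepsilon^3),\qquad\dot r=O(\varepsilon^2).
\end{equation}
Since $\nabla V\perp\nabla B$, it follows from (\ref{box}) that
\[
\ddot V=-a\langle\nabla A,\nabla V\rangle+\nabla^2V(\dot r,\dot r)=-\lambda^2(\varepsilon^2-V^2)V+O(\varepsilon^4).
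\]
Thus $u=V/\varepsilon$ satisfies $u_{\tau\tau}=-(1-u^2)u+O(\varepsilon)$, and by Gronwall's inequality
\begin{equation}\label{slow}
u-u_\xi=O(\varepsilon)\quad\text{together with two $\tau$-derivatives.}
\end{equation}
By (\ref{apriori}) and (\ref{slow}) we have $|B|<3\varepsilon^2$ and $|V|<\varepsilon$. So the solution does not leave $R_\varepsilon$ in the time considered, and $a=\varepsilon^2(1-u_\xi^2)+O(\varepsilon^3)>0$ along it.

At $\tau=T(\xi)$ the first derivative of $u_\xi$ vanishes and the second equals $\xi(1-\xi^2)>0$. Hence $\dot V$ has exactly one zero with $\tau$ in a fixed small neighbourhood of $T(\xi)$. It occurs at
\begin{equation}\label{sstar}
s_*=\frac{T(\xi)+O(\varepsilon)}{\lambda\varepsilon},
\end{equation}
it depends continuously on $(\varepsilon,\xi)$, and $V(s_*)<0$.

{\it Step 4: the fast motion.} Let $h=a\langle\nabla A,\nabla B\rangle$. By (\ref{box}), $h=O(\varepsilon^3)$ and $\nabla h=O(\varepsilon^2)$. Hence $\dot h=O(\varepsilon^4)$, while $\dot\omega=O(\varepsilon^2)$. From (\ref{newton}),
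\begin{equation}\label{fast}
\ddot b=-\omega^2b-h+O(\varepsilon^4).
\end{equation}
So the complex function $Z=-\omega b-h/\omega+i\dot b$ satisfies $\dot Z=i\omega Z+O(\varepsilon^4)$. As $s=O(1/\varepsilon)$, this gives
\[
Z(s)=e^{i\int_0^s\omega}\big(Z(0)+O(\varepsilon^3)\big),\qquad
Z(0)=\omega_0(1-\xi^2)\varepsilon^2+O(\varepsilon^3)>0 .
\]
In particular $|Z|$ is bounded below by a positive multiple of $\varepsilon^2$. Let $\Psi$ be the value at $s_*$ of the continuous argument of $Z$ which vanishes at $s=0$. Then
\begin{equation}\label{Psi}
\Psi=\frac{\omega_0T(\xi)}{\lambda\varepsilon}+O(1).
\end{equation}
Equation (\ref{fast}) also shows $\omega_0^2b=-\ddot b+O(\varepsilon^3)$, so that $\int_0^{s_*}b\,ds=O(\varepsilon^2)$. Therefore
\begin{equation}\label{Phi}
\Phi:=\kappa^{-1}\int_0^{s_*}(a-b)\,ds=\frac{\varepsilon J(\xi)}{\lambda\sqrt p}+O(\varepsilon^2).
\end{equation}
Both $\Psi$ and $\Phi$ are continuous in $(\varepsilon,\xi)$, and $\Psi\Phi=c\,T(\xi)J(\xi)+O(\varepsilon)$.

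{\it Step 5: closing up.} Fix $0<\alpha<\beta$ with $\alpha J<\pi\lambda\sqrt p<\beta J$ on $[\frac12,\xi_1]$, and consider the rectangle $\alpha/N\leq\varepsilon\leq\beta/N$, $\frac12\leq\xi\leq\xi_1$ for large $N$. By (\ref{Phi}), the function $\Phi-\pi/N$ is negative on the side $\varepsilon=\alpha/N$ and positive on the side $\varepsilon=\beta/N$. By (\ref{choice}), the function $\Psi\Phi-2\pi^2m$ is negative on the side $\xi=\frac12$ and positive on the side $\xi=\xi_1$. By the Poincar\'e--Miranda theorem the two functions have a common zero, and there
\[
\Phi=\pi/N,\qquad\Psi=2\pi mN .
\]
For these parameters $Z(s_*)$ is real and positive. Since $h=O(\varepsilon^3)$, this means $\dot b(s_*)=0$ and $b(s_*)<0$. Together with $\dot V(s_*)=0$ we get $\dot r(s_*)=0$, and hence $b=-a$ at $s_*$. A solution of (\ref{newton}) is even about every time at which it is at rest. So $r$ has period $2s_*$, and $\varphi$ increases by $2\Phi=2\pi/N$ over this period.

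It remains to see that $b<a$. We know that $a>0$ and $|b|\leq a$, with equality only at points of rest. A nonconstant solution has at most two points of rest, because it runs back and forth between any two consecutive ones. The points $r(0)$ and $r(s_*)$ are distinct, $V$ having opposite signs there, and $b=-a$ at both. So $b=a$ never occurs.
\end{proof}

\section{Geometric Proof: Unitary Groups}
\noindent For part (b) the world volume will be a single orbit in a space of matrices. Its tension is balanced by a wave running around it in one additional complex direction. For strings this mechanism is familiar from vortons \cite{DS} and from the stationary loops in \cite{II}. What has to be found is a group whose orbits have small codimension and cannot shrink transversally to the wave.

For an integer $m\geq1$ let $k=\lceil m/2\rceil$, $l=\lfloor m/2\rfloor$, and let $G_m=U(k)\times U(l)$ act on $E_m=\mathbb C^k\oplus\mathbb C^{k\times l}$ by
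\[
(g_1,g_2)\cdot(z,Y)=(g_1z,\;g_1Yg_2^{-1}).
\]
(For $m=1$ this is $U(1)$ acting on $\mathbb C$.) The action preserves $|z|^2+\mathrm{tr}(Y^\dagger Y)$, and
\begin{equation}\label{dims}
\dim G_m=\lceil m^2/2\rceil,\qquad\dim_{\mathbb R}E_m-\dim G_m=2k-(k-l)^2=m .
\end{equation}
There is a free orbit. Indeed, take $z=(1,\ldots,1)$ and $Y_{ij}=j\,\delta_{ij}$. If $(g_1,g_2)$ fixes this point, then $g_1$ commutes with the diagonal matrix $YY^\dagger$, whose eigenvalues are simple because $k-l\leq1$. So $g_1$ is diagonal. Then $g_1z=z$ gives $g_1=1$, and the injectivity of $Y$ gives $g_2=1$.

\begin{theorem}\label{orbits}
If $p=\sum_i\lceil m_i^2/2\rceil$, there is an embedded, real analytic, rigidly rotating eternal $p$-brane of codimension $2+\sum_im_i$ with $\Sigma=\prod_iG_{m_i}$.
\end{theorem}

\begin{proof}
Let $G=\prod G_{m_i}$ act on $E=\bigoplus E_{m_i}$. Write the elements of its Lie algebra as $iH$, where $H$ consists of a pair $(H_1,H_2)$ of Hermitian matrices for each factor. Let $\|H\|$ be the Hilbert--Schmidt norm and $\mathrm{tr}\,H$ the sum of all the traces. The metric of the orbit through $x\in E$ is the quadratic form
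\[
\gamma_x(H)=\sum_{\rm factors}\big(|H_1z|^2+|H_1Y-YH_2|^2\big).
\]
On the nonempty open cone $\Omega\subset E$ where $\gamma_x$ is positive definite, define the smooth positive functions
\[
D(x)=\det\gamma_x,\qquad w(x)=\gamma_x^{-1}(\mathrm{tr},\mathrm{tr})=\max_{H\neq0}\frac{(\mathrm{tr}\,H)^2}{\gamma_x(H)},
\]
the determinant being taken with respect to $\|\cdot\|$. They are homogeneous of degrees $2p$ and $-2$. We claim that the scale invariant function $Dw^p$ attains its minimum on $\Omega$.

To see this, consider the closed set
\[
K=\{x\in E:\ (\mathrm{tr}\,H)^2\leq\gamma_x(H)\ \text{for all }H\}.
\]
In eigenbases of $H_1$ and $H_2$, with eigenvalues $\alpha_i$ and $\beta_j$, each factor contributes
\[
\sum_i\alpha_i^2|z_i|^2+\sum_{i,j}(\alpha_i-\beta_j)^2|Y_{ij}|^2
\]
to $\gamma_x(H)$. This does not increase when all eigenvalues are replaced by their absolute values, i.e.\ when $H$ is replaced by $|H|$. For $x\in K$ we conclude that
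\begin{equation}\label{abs}
\gamma_x(H)\geq\gamma_x(|H|)\geq(\mathrm{tr}\,|H|)^2\geq\|H\|^2 .
\end{equation}
Hence $K=\{x\in\Omega:w\leq1\}$, and on $K$ all eigenvalues of $\gamma_x$ are at least $1$. So $D(x)$ is at least the largest of them. If $H^0$ equals $(1,0)$ in every factor, then $\gamma_x(H^0)=|x|^2$, whence $D(x)\geq|x|^2/\|H^0\|^2$ on $K$. Thus $D$ attains its minimum over $K$ at some point $x_0$. By homogeneity $w(x_0)=1$ and $x_0$ minimizes $Dw^p$ on $\Omega$, as claimed. In particular
\begin{equation}\label{crit}
w=1,\qquad dD+pD\,dw=0\qquad\text{at }x_0 .
\end{equation}

The stabilizer of $x_0$ is trivial. For if $g_1z=z$ and $g_1Y=Yg_2$ in each factor, then the Hermitian matrices $H_j=2-g_j-g_j^{-1}$ satisfy $\gamma_{x_0}(H)=0$. By (\ref{abs}) they vanish, so $g_j=1$.

Now let $\chi:G\to U(1)$ be the product of all the determinants, and let $G\times(\mathbb R/2\pi\mathbb Z)$ act isometrically on $\mathcal M=(\mathbb R/2\pi\mathbb Z)\times E\times\mathbb C$ by
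\[
(g,\vartheta)\cdot(t,x,\zeta)=\big(t+\vartheta,\;gx,\;\chi(g)e^{-i\vartheta}\zeta\big).
\]
On the Lie algebra, the metric of the orbit through $(t,x,\zeta)$ is
\[
-\vartheta^2+\gamma_x(H)+|\zeta|^2(\mathrm{tr}\,H-\vartheta)^2 .
\]
For $x\in\Omega$ its determinant is $-F$ by (\ref{rankone}), where
\[
F(x,\zeta)=D(x)\big(1+|\zeta|^2(w(x)-1)\big).
\]
At $(x_0,\sqrt p)$ we have $F>0$, and $dF=0$ by (\ref{crit}). So the orbit
\begin{equation}\label{orbit}
M=\big\{\big(t,\;gx_0,\;\sqrt p\,\chi(g)e^{-it}\big):\ g\in G,\ t\in\mathbb R/2\pi\mathbb Z\big\}
\end{equation}
is timelike. Its equivariant variations are orbits, whose volume is a fixed multiple of $\sqrt F$. By Theorem \ref{sym}, $M$ is minimal. Its slices are embedded copies of $G$ rotating in the last complex coordinate, and the codimension is given by (\ref{dims}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Take $m_1=\lfloor\sqrt{2p}\rfloor$. From $m_1^2\leq2p\leq m_1^2+2m_1$ we see that $p_1=p-\lceil m_1^2/2\rceil$ lies between $0$ and $m_1$. If $p_1>0$, take $m_2=\lfloor\sqrt{2p_1}\rfloor\leq(8p)^{1/4}$. The new remainder is at most $m_2$, and we fill it with factors $m_i=1$. Then $\sum m_i\leq\sqrt{2p}+2(8p)^{1/4}$, and Theorem \ref{orbits} applies.
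\end{proof}

\section{Obstructions}
\noindent{\bf 1.} The slow motion in Section 2 cannot be dispensed with. Along any timelike extremal of (\ref{lag}) the quantity $\mathcal L-r'\cdot\partial\mathcal L/\partial r'=Q/\mathcal L$ is a constant $L$, so $Q=L^2$ wherever $r'=0$. If the extremal is periodic and $r_1=\cdots=r_p$, the maximum and the minimum of $r_1$ therefore agree. But constant curves are not extremals, as $\nabla Q\neq0$. Hence no smooth solution of the form (\ref{ansatz}) lies in the cone $|z_1|=\cdots=|z_p|$. For $p=1$ this cone is the whole plane, in agreement with \cite{NT}.\\

\noindent{\bf 2.} The axial symmetry in \cite{W} can be replaced, for embedded branes, by a single reflection. Like the proof given there, ours is a convexity argument.

\begin{theorem}\label{mirror}
An embedded eternal brane which is invariant under the reflection $x_1\mapsto-x_1$ is contained in $\{x_1=0\}$. In particular, no embedded eternal brane of codimension one has such a symmetry.
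\end{theorem}

\begin{proof}
Suppose that the world volume $M$ is not contained in the mirror, and let $\Gamma=M\cap\{x_1=0\}$. At a point of $\Gamma$ the tangent space of $M$ is invariant under the reflection, so it contains $e_1$ or is orthogonal to $e_1$. In the second case the reflection induces an isometry of the connected manifold $M$ which fixes a point and its tangent space. It is then the identity, contrary to our assumption. So $\nabla x_1=e_1$ along $\Gamma$, where $\nabla$ now denotes the gradient on $M$. Thus $\Gamma_t=\Gamma\cap\Sigma_t$ is a closed hypersurface of $\Sigma_t$, nonempty because $\Sigma_t$ is connected and symmetric.

Write the volume element of $M$ as $dt\,d\mu$, and along $\Gamma$ as $dt\,dx_1\,d\nu$. Let $\Sigma_t^+=\Sigma_t\cap\{x_1\geq0\}$. For a vector field $Y$ on $M$ the divergence theorem reads
\begin{equation}\label{div}
\frac{d}{dt}\int_{\Sigma_t^+}dt(Y)\,d\mu=\int_{\Sigma_t^+}\mathrm{div}\,Y\,d\mu+\int_{\Gamma_t}dx_1(Y)\,d\nu .
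\end{equation}
Since $M$ is timelike,
\[
I(t)=-\int_{\Sigma_t^+}x_1\langle\nabla t,\nabla t\rangle\,d\mu>0 .
\]
Since $M$ is minimal, $\nabla t$ and $\nabla x_1$ are divergence free. Applying (\ref{div}) to $Y=-x_1\nabla t$ and then to $Y=-\nabla x_1$ yields
\[
I'(t)=-\int_{\Sigma_t^+}\langle\nabla x_1,\nabla t\rangle\,d\mu,\qquad I''(t)=-\nu(\Gamma_t)<0 .
\]
But a positive function on $\mathbb R$ cannot be strictly concave. The last assertion follows because a closed $p$-manifold has no immersion into $\mathbb R^p$.
\end{proof}

\noindent{\bf 3.} We do not know whether there are eternal $p$-branes of codimension one for any $p\geq2$, nor whether the least possible codimension stays bounded as $p\to\infty$.

\end{document}
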